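\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathrm H}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ch}{ch}
\numberwithin{equation}{section}

\begin{document}

\title[Fujiki constants and Riemann-Roch formulae]{The Fujiki constant of an irreducible symplectic K\"ahler manifold and Riemann-Roch formulae in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

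\begin{abstract}
Let $X$ be an irreducible symplectic K\"ahler manifold of dimension $2n$ with Beauville-Bogomolov form $q$. The Euler characteristic of a line bundle on $X$ is a polynomial in $q/2$ (\cite{Hu}), which Britze and Nieper expressed through Chern numbers in~\cite{BN}. Its leading coefficient is $c_X/n!$, where $c_X$ is the normalized Fujiki constant. Only two polynomials are known to occur, with $c_X=1$ and $c_X=n+1$ (\cite{EGL,BN,RO}). For $b_2\geq5$ there are finitely many in each dimension (\cite{EFGMS,EM}), but the proof does not say which ones.

We prove for all $n\geq3$ and $b_2\geq7$ that, up to powers of $2$ and $3$, the constant $c_X$ is an integer dividing $n+1$. The same holds for the degree of the polarization of every Lagrangian fibration of $X$. Moreover, the discriminant group of $q$ is cyclic away from $2$ and $3$. The generalized Kummer varieties show that these statements are sharp.

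Together with an inequality for Rozansky-Witten classes, this leaves three possible Riemann-Roch polynomials for a sixfold with $b_2\geq7$: the two known ones, and a third one which we have not been able to exclude. For $b_2\geq11$ only the polynomial of the Hilbert scheme of three points on a K3 surface occurs. This was previously known for $b_2=23$ (\cite{FWZ2}).
\end{abstract}

\maketitle
\tableofcontents

\section{Some lattice theory}

Throughout the article, $p\geq5$ is a prime and $v$ is the $p$-adic valuation. An index $p$ stands for the tensor product with $\Z_p$. A $\Z_p$-lattice with a non-degenerate $\Q_p$-valued form is \emph{$p^a$-modular} if its dual is $p^{-a}$ times the lattice.

\subsection{Symplectic lattices}

Let $\Lambda$ be a lattice in a symplectic $\Q$-vector space $(V,\omega)$, and let $\Lambda^*\subset V$ be its dual. For $l\in\Z$ put
\[
\Lambda^{(l)}:=\Lambda_p\cap p^l\Lambda_p^*,\qquad
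J_l:=\Lambda^{(l)}/(\Lambda^{(l+1)}+p\Lambda^{(l-1)}).
\]
If $\Lambda_p$ is written as an orthogonal sum of modular lattices, then $J_l$ is the reduction of the $p^l$-modular summand. So $p^{-l}\omega$ makes it a symplectic $\mathbb F_p$-vector space.

\begin{defn}
Let $\tau$ be an isometry of $\Lambda$ and $\Lambda_\tau:=\Lambda\cap(\tau-1)V$. We call $\tau$ \emph{multiplicative} if
\[
\tau x=x+\frac ke\,\omega(\delta,x)\,\delta,
\]
where $\Lambda_\tau=\Z\delta$, $\omega(\delta,\Lambda)=e\Z$ and $k$ is a positive integer. We call $\tau$ \emph{additive} if it has order $3$, $4$ or $6$ and $\Lambda_\tau$ has rank two. In that case $e$ denotes the Pfaffian of $\omega$ on $\Lambda_\tau$, and $k:=1$. The \emph{level} of $\tau$ is $\nu(\tau):=v(k/e)$.
\end{defn}

An additive $\tau$ has order prime to $p$, so $\Lambda_{\tau,p}$ is an orthogonal summand of $\Lambda_p$.

\begin{lem}\label{lem:jordan}
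A multiplicative or additive $\tau$ acts trivially on $J_l$ unless $v(k)=0$ and $l=v(e)$. In the remaining case, $(\tau-1)J_l$ is the image of $\Lambda_\tau$.
\end{lem}

\begin{proof}
The additive case is clear. In the multiplicative case, let $x\in\Lambda^{(l)}$. Then $\tau x-x=ka\delta$ with $v(a)\geq\max(0,l-v(e))$. This lies in $\Lambda^{(l+1)}$ if $l<v(e)$, and in $p\Lambda^{(l-1)}$ if $l>v(e)$. For $l=v(e)$ we get the transvection along the image of $\delta$ whose coefficient is $k$ times a unit.
\end{proof}

\subsection{Quadratic lattices with a finite group action}\label{s:roots}

Let $M$ be a lattice with a non-degenerate rational quadratic form. Let $M_\Q=T\oplus R$ be an orthogonal decomposition with $R$ definite. Let $G$ be a finite group of isometries of $M$ acting trivially on $T$ and irreducibly on $R$. We assume that $G$ contains a reflection, or a rotation of order $3$, $4$ or $6$ in a plane. The \emph{moved lattice} of $g\in G$ is $(M\cap(g-1)R)_p$.

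Let $\Phi$ be the set of primitive vectors of $M\cap R$ whose reflections preserve $M$.

\begin{lem}\label{lem:roots}
The set $\Phi$ is a root system in $R$, and $G$ permutes its irreducible components transitively. The number $\nu:=v((\alpha,\alpha))$ is the same for all $\alpha\in\Phi$. If the moved lattice of some $g\neq1$ is $p^a$-modular, then $a=\nu$.
\end{lem}

\begin{proof}
Let $g$ be a rotation as above, acting on its plane as a root of unity $\zeta$. The vectors of $M$ in this plane form a module $\Z[\zeta]\alpha$, and $M$ projects into $(\zeta-1)^{-1}\Z[\zeta]\alpha$. The elements of $(\zeta-1)^{-1}\Z[\zeta]$ have integral trace, so $\alpha\in\Phi$. Hence $\Phi$ is non-empty in all cases, and the first assertion follows from the irreducibility of $R$. The second one holds because the ratios of the squared lengths in an irreducible root system involve only $2$ and $3$.

For the last assertion, take $\alpha\in\Phi$ with $\beta:=\alpha-g\alpha\neq0$. Then $(\beta,\beta)/(\alpha,\alpha)\in\{1,2,3,4\}$, and $(\beta,M_p)=p^\nu\Z_p$. So $\Z_p\beta$ is a $p^\nu$-modular orthogonal summand of the moved lattice.
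\end{proof}

\begin{lem}\label{lem:cyclic}
Assume that $M_p$ is $p^\nu$-modular. Assume also that the components of $\Phi$ have rank at most $3$, or that $G$ permutes them through a group of order prime to $p$. Then $(M\cap T)_p$ has a $p^\nu$-modular orthogonal summand of corank at most one.
\end{lem}

\begin{proof}
Rescale so that $\nu=0$. The discriminant group of $(M\cap T)_p$ is $G$-isomorphic to that of $(M\cap R)_p$. So it is a subquotient, with trivial action, of the $p$-part $D$ of the weight lattice modulo the root lattice. We have $D=0$ unless the components are of type $A_{h-1}$ with $p\mid h$. In that case $D$ is a sum of cyclic groups, which $G$ permutes transitively with signs. This action factors through a group of order prime to $p$. Hence our group is a subquotient of $D^G$, which is cyclic.
\end{proof}

\section{Lagrangian fibrations}

From now on, $X$ is an irreducible symplectic K\"ahler manifold of dimension $2n\geq6$ with $b_2\geq7$ and symplectic form $\sigma$. The form $q$ on $\HH^2(X,\Z)$ is taken integral and primitive. For a class $H$ with $y=q(H)/2$ we have
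\begin{equation}\label{eq:rr}
\int_Xe^H=\frac{c_X}{n!}\,y^n,\qquad
\int_Xe^H\td(X)=P(y)=\frac{c_X}{n!}\left(y^n+n\,u\,y^{n-1}+\cdots\right)
\end{equation}
with rational numbers $c_X,u>0$, and $P(0)=n+1$. The second integral is an integer for every integral class $H$.

\subsection{Basic facts}

Fix a primitive isotropic class $L\in\HH^2(X,\Z)$. It exists by Meyer's theorem. On a deformation with Picard group $\Z L$, one of $\pm L$ is nef; say $L$ is. By the SYZ theorem (\cite{EM,OA1}) it defines a Lagrangian fibration. This fibration deforms together with $L$ and is equidimensional (\cite{Ma}), and its base is $\PP^n$ (\cite{OA2,Li}).

So we may assume that $X$ is projective, that it has a Lagrangian fibration $\pi\colon X\to\PP^n$ with $\pi^*\OO(1)$ a multiple of $L$, and that it is very general among such manifolds. Then $\Pic(X)$ has rank two, and $T:=\Pic(X)_\Q^\perp$ is a simple Hodge structure.

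Let $\Delta$ be the discriminant hypersurface, $U$ its complement, and $F$ a smooth fibre. Put $\Gamma:=\pi_1(U)$, $\Lambda:=\HH_1(F,\Z)$ and $V:=\Lambda_\Q$. A class $H$ restricts to $q(H,L)\,\omega$ on $F$, where $\omega$ is a fixed symplectic form on $V$. By~\eqref{eq:rr}, its Pfaffian on $\Lambda$ is $c_X$ once we know that $\pi^*\OO(1)=L$ (lemma~\ref{lem:generate}). We identify $\HH^1(F,\Z)$ with $\Lambda^*$. By Deligne's theorems, $V$ is semisimple and all invariant two-forms on it are multiples of $\omega$. So $V$ is an irreducible $\Gamma$-module.

We use the following results. They are collected in~\cite[Lemma~2.2]{FWZ}, where the standing assumption $n\geq6$ plays no role for them.

\begin{enumerate}
\item[(A)] The period map of $\pi$ is generically finite (\cite[Lemma~6.3]{KLM} and~\cite{Ba}; here $b_2\geq7$ is used).
\item[(B)] The fibre over a general point of a component of $\Delta$ is reduced, and the monodromy $\tau$ of a meridian is multiplicative or additive. In the multiplicative case the fibre has normal crossings, and its $k$ components form a cycle (\cite{HO,KOS,KV}).
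\end{enumerate}

In the multiplicative case, $\delta$ is the vanishing cycle. The integral of $\sigma$ over its thimble is a local equation of $\Delta$. The Hamiltonian flow of this function is a $\C^*$-action. It fixes the singular loci of the fibres, and it translates the smooth fibres in the direction of $\delta$.

We call a component of $\Delta$ multiplicative or additive if its meridians are, and we speak of its level.

\subsection{Vanishing cycles}

Let $B\subset\PP^n$ be the union of $U$ and a sufficiently small dense open part of $\Delta$. We write $j$ for the inclusion of $U$, or of its part on a line. Since the fibres over $B$ are reduced, the local invariant cycle theorem gives $R^1\pi_*\Z=j_*\Lambda^*$ on $B$.

\begin{lem}\label{lem:generate}
We have $\pi^*\OO(1)=L$. The lattice $\Lambda$ is generated by the $\Lambda_\tau$, where $\tau$ runs through all meridians.
\end{lem}

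\begin{proof}
A vertical prime divisor is numerically proportional to $L$, hence a union of fibres. By (B) it is a pull-back. Now let $N$ be a line bundle which is numerically trivial on $F$. It is proportional to $L$, so $\chi(N)=n+1$. The sheaves $R^i\pi_*N$ are torsion-free by~\cite{Ko}, and they do not all vanish. Hence $N$ is trivial on the general fibre and is a power of $\pi^*\OO(1)$. This gives the first assertion (compare~\cite{KV}).

If the second one fails, some non-trivial character of $\Lambda$ of finite order kills all $\Lambda_\tau$. It is invariant, and it defines a section of $R^1\pi_*\mathbb G_m$ over $B$. As $\operatorname{Br}(B)=0$, this section comes from a line bundle on $X$. The bundle is torsion but non-trivial on the general fibre, which we have just ruled out.
\end{proof}

An invariant element of $V/\Lambda$ defines a birational translation $g$ of $X$. It is symplectic, so it acts trivially on $T$. It fixes the isotropic vector $L$ of $\Pic(X)$, so it acts trivially on $\Pic(X)$ too. Hence $g$ is an automorphism acting trivially on $\HH^2(X,\Z)$.

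\begin{prop}\label{prop:fujiki}
The vanishing cycle $\delta$ of a multiplicative meridian is not $\Gamma$-invariant in $\Lambda/p\Lambda$.
\end{prop}

\begin{proof}
Otherwise $\delta/p$ defines a symplectic automorphism $g$ of order $p$. Near the given point of $\Delta$ it belongs to the $\C^*$-action. So its fixed locus has a connected component $Z$ of codimension two. The normal bundle of $Z$ is a sum of two eigenbundles, and $X/g$ has transversal $A_{p-1}$-singularities along $Z$. Resolving these gives a symplectic orbifold $Y$ with a chain of exceptional divisors $E_1,\dots,E_{p-1}$.

As $h^{2,0}(Y)=1$, the Fujiki relation holds for a quadratic form $q_Y$ (see~\cite{BL}). Let $h$ be the pull-back of an ample class of $X/g$. The divisors $E_1$ and $E_3$ are disjoint. So $h$, $E_1$, $E_3$ are orthogonal for $q_Y$, and their squares are non-zero. By the Fujiki relation, $\int_YE_1^2E_3^2h^{2n-4}$ is a non-zero multiple of $q_Y(E_1)q_Y(E_3)q_Y(h)^{n-2}$. This contradicts $E_1\cap E_3=\emptyset$.
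\end{proof}

\begin{defn}
Let $\Delta_0=\{z=0\}$ be a hyperplane contained in $\Delta$, with meridian $\tau$, and let $\zeta$ be the action of $\tau$ on $\Lambda_\tau$. A small loop around a prime divisor $C\subset\Delta_0$, pushed into $\{z=\varepsilon\}$, commutes with $\tau$. So it acts on $\Lambda_\tau$ as a unit $\mu_C$ of $\Z[\zeta]$. We call $C$ \emph{special} if $\mu_C\neq1$. We write $s(\Delta_0)$ for the sum of the degrees of the special divisors.
\end{defn}

On a general line close to $\Delta_0$ we find the relation
\begin{equation}\label{eq:product}
\zeta\prod\nolimits_C\mu_C^{\deg C}=1.
\end{equation}

\begin{prop}\label{prop:hyperplane}
If $\Delta_0$ is a multiplicative hyperplane, then $s(\Delta_0)\leq2$ and $k\leq2$.
\end{prop}

\begin{proof}
Let $Z$ be the closure of the union of the singular loci of the general fibres over $\Delta_0$. The Hamiltonian vector field $\xi$ of $z$ vanishes on $Z$. Half the trace of the square of its linear part is a regular section of $L^2|_Z$. On a general fibre over $\Delta_0$ its value is $\kappa^2$, where $2\pi i/\kappa$ is the period of $\xi$. So it descends to a non-zero quadratic form $Q$ on $\Delta_0$. A sign of $\delta$ is the same as a choice of $\sqrt Q$. Hence $s(\Delta_0)\leq2$.

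Suppose $k\geq3$. Monodromy along $\Delta_0$ acts on the cycle of components through a dihedral group. The action is transitive, because $\pi^{-1}(\Delta_0)$ is irreducible. A loop acts as a reflection exactly if it changes the sign of $\sqrt Q$. We claim that this monodromy is unramified in codimension one away from $\{Q=0\}$. Then, on a general line of $\Delta_0$, it is trivial or generated by one reflection, which is a contradiction.

Assume that it is a rotation of order $r>1$ around a divisor with local equation $t$. Let $W\subset\PP^n$ be a small ball around a general point of that divisor, with $Q\neq0$ on $W\cap\Delta_0$. Put $D:=\pi^{-1}(W\cap\Delta_0)$. The field $\xi/\sqrt Q$ generates a $\C^*$-action on $D$. At every point of $Z\cap D$ the Hessian of $z$ has rank at least two, and $Z$ has codimension two. By the Morse lemma with parameters, $D$ has normal crossings there.

Away from $Z$, the hypersurface $D$ is normal. Otherwise $\xi$ would vanish along a vertical divisor of $D$, and the action would fix a vertical divisor of the normalization pointwise. Linearizing at a general point of this divisor, we would see that all nearby orbits have limit points on it. But the orbits stay inside the fibres.

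By Stein factorization, $t$ has an $r$-th root on the normalization of $D$. The roots on the two branches along $Z$ can be matched locally. So the $r$-th roots of $t$ form a $\mu_r$-torsor on $D$. It extends to $\pi^{-1}(W)$, since both spaces retract to the central fibre. It is trivial on the fibres of $D$ with $t\neq0$, hence on the smooth fibres. So over $W\setminus\Delta$ it comes from the base. It has no monodromy around $\Delta$, since $\pi$ has local sections over $B$. Thus it is trivial. As the fibres are connected, $t$ has a continuous $r$-th root on $W\cap\Delta_0$, which is absurd.
\end{proof}

\subsection{Cohomology on a line}

Let $\Pi\subset\PP^n$ be a general plane and $\ell\subset\Pi$ a general line. Put
\[
M:=\HH^1(\ell,j_*\Lambda^*)/\text{torsion}.
\]
The cup product and $\omega$ define a rational quadratic form on $M$. Let $G$ be the monodromy group of $M$ when $\ell$ varies in the dual plane $\Pi^\vee$.

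The study of this group is due to Fu, Wang and Zheng. In~\cite{FWZ} they use it, and the roots given by tangent lines, to bound $b_2$ in dimension at least $20$. The next proposition is contained in~\cite[2.5--2.7]{FWZ}. We recall the proof, which works for our $n$.

\begin{prop}\label{prop:radon}
There is an orthogonal decomposition $M_\Q=T\oplus R$ with $R$ definite. The group $G$ is finite and acts trivially on $T$. It acts irreducibly on $R$ if $R\neq0$.
\end{prop}

\begin{proof}
By the decomposition theorem and the weak Lefschetz theorem, $T=\mathrm{IH}^1(\Pi,V)=M_\Q^G$. Matsushita's formula $R^i\pi_*\OO_X=\Omega^i_{\PP^n}$ gives $h^{2,0}(\pi^{-1}(\ell))=1$. So $R$ is a polarized variation of type $(1,1)$. Finally, the Radon transform of a simple perverse sheaf on $\Pi$ is simple modulo constant sheaves (\cite{Br}).
\end{proof}

For $w\in T$ and $H\in\Pic(X)$, equation~\eqref{eq:rr} gives
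\[
\int_Xw^2H^{n-1}L^{n-1}=(n-1)!\,c_X\,q(w)\,q(H,L)^{n-1}.
\]
Since $\omega$ has Pfaffian $c_X$, the form of $M$, with the appropriate sign, restricts to $q$ on $T$. We view $L^\perp/L$ as a lattice in $T$.

\begin{lem}\label{lem:lift}
If $p\nmid k$ for all meridians, then $(L^\perp/L)_p=(M\cap T)_p$.
\end{lem}

\begin{proof}
A class of $L^\perp$ gives an element of $\HH^1(U,\Lambda^*)$ which is torsion on each meridian. The local cohomology groups have no $p$-torsion, which gives one inclusion.

Conversely, $\pi_1(\ell\cap U)\to\Gamma$ is onto, so $\HH^1(U,\Lambda^*)\to\HH^1(\ell\cap U,\Lambda^*)$ has torsion-free cokernel. Hence an element of $M\cap T$ comes from $\HH^1(B,R^1\pi_*\Z)$. The obstruction to lifting it to $\HH^2(\pi^{-1}(B),\Z)=\HH^2(X,\Z)$ is a torsion element of $\HH^3(B,\Z)$. This group is torsion-free, as $\PP^n\setminus B$ has codimension at least two.
\end{proof}

\begin{lem}\label{lem:summand}
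Let $D\subset\ell\cap U$ be a compact subsurface with boundary. Let $E$ be a $p^a$-modular orthogonal summand of the local system $\Lambda_p^*|_D$. Assume that $\gamma-1$ is invertible on $E$ for every boundary circle $\gamma$. Then $\HH^1(D,\partial D;E)$ is a $p^a$-modular orthogonal summand of $M_p$.
\end{lem}

\begin{proof}
The map $\HH^1(D,\partial D;E)\to\HH^1(D,E)$ is an isomorphism of free modules which factors through $M_p$. Apply Poincar\'e duality.
\end{proof}

\section{The discriminant}

\subsection{Local monodromy}

For $o\in\PP^n$, let $\Gamma_o$ be the local fundamental group of $U$ at $o$. Let $\gamma_o\in\Gamma_o$ be a small circle around $o$ in a general line $\ell_o$ through $o$.

\begin{lem}\label{lem:circle}
We have $V^{\gamma_o}=V^{\Gamma_o}$.
\end{lem}

\begin{proof}
Move $\ell_o$ to a nearby general line $\ell$. A vector $x\in V^{\gamma_o}$ defines an isotropic class $\gamma_o\otimes x\in M_\Q$. The classes of $T$ extend to a smooth compactification of $\pi^{-1}(\ell_o\cap U)$. So they lie in $\HH^1(\ell_o,j_*V)$ and vanish on $\gamma_o$. Hence $\gamma_o\otimes x$ belongs to the definite space $R$, and it is zero.

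By the Mayer-Vietoris sequence, $x=x'+x''$, where $x'$ is invariant inside the circle and $x''$ is invariant outside. By the local Lefschetz theorem, $x'\in V^{\Gamma_o}$. As $\ell_o$ varies, the invariants of $V|_{\ell_o\cap U}$ form a sub-local system of $V$. It is proper by (A), hence zero. So $x''=0$.
\end{proof}

The next lemma is a form of the well-known $\delta$-regularity of Lagrangian fibrations.

\begin{lem}\label{lem:regular}
If $o$ is a general point of a subvariety $S$, then $\dim V^{\Gamma_o}\geq2\dim S$.
\end{lem}

\begin{proof}
Let $W$ be a small ball around $o$. The group $\HH^1(X_o,\Q)=\HH^1(\pi^{-1}(W),\Q)$ injects into $\HH^1(F,\Q)^{\Gamma_o}$: a class in the kernel comes from $W\setminus\Delta$ and has no residues.

Let $Y$ be a resolution of a component of $\pi^{-1}(S)$ dominating $S$. The fibres of $\pi$ are Lagrangian, so contraction with $\sigma$ embeds $T_oS$ into $\HH^0(Y_o,\Omega^1)$. Thus integration gives a surjection $\HH_1(Y_o,\R)\to T_o^*S$. Suppose a cycle bounds in $X_o$. Then the tubes over short paths of $S$ which it sweeps out can be closed up inside fibres. Since $\sigma$ is exact on $\pi^{-1}(W)$, the cycle maps to zero in $T_o^*S$. Hence $b_1(X_o)\geq2\dim S$.
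\end{proof}

\subsection{Hyperplanes}

In this subsection, $J$ is one of the following symplectic local systems:
\begin{itemize}
\item some $J_l$ on which the meridians of all non-linear components of $\Delta$ act trivially;
\item $V$ itself, if $\Delta$ is a union of hyperplanes.
\end{itemize}
So $J$ is defined on the complement of a hyperplane arrangement $\mathcal A$. The loop $\gamma_o$ is central in the local fundamental group of this complement. Therefore its generalized eigenspace $J(o)\subset J$ for the eigenvalue $1$ is stable under $\Gamma_o$.

\begin{lem}\label{lem:unipotent}
If $o$ is a general point of a linear subspace of codimension at most three, then $\Gamma_o$ acts unipotently on $J(o)$.
\end{lem}

\begin{proof}
Let $C$ be the centralizer of $\gamma_o$ in $\Gamma_o$. It contains the loops in a small sphere which avoid a thin neighbourhood of the tangent cone of $\Delta$. So $C$ and $\Gamma_o$ have the same image in $\mathrm{GL}(J)$.

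Let $V_m\subset V$ be the sum of the generalized eigenspaces of $\gamma_o$ for the primitive $m$-th roots of unity. The group $C$ acts unipotently on $V_1$. Indeed, the graded pieces of the filtration by the kernels of the powers of $\gamma_o-1$ embed into $V^{\gamma_o}$, on which $C$ acts trivially by lemma~\ref{lem:circle}. This settles the case $J=V$.

For $J=J_l$, the composition factors of $J(o)$ come from $V_1$ or from some $V_m$ with $m>1$ a power of $p$. In the second case, lemma~\ref{lem:regular} gives $\dim V_m\leq6$. So $m=p\in\{5,7\}$, and $V_m$ is a line over the $p$-th cyclotomic field. The group $C$ acts on it by units of absolute value one in all embeddings. These are roots of unity, and they reduce to $\pm1$. So the action on $J(o)$ is triangular with diagonal entries $\pm1$. It is generated by meridians, and no meridian has the eigenvalue $-1$.
\end{proof}

\begin{prop}\label{prop:invariant}
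Let $\Delta_0\subset\Delta$ be a hyperplane with $s(\Delta_0)\leq2$ whose meridian $\tau$ acts non-trivially on $J$. Then $\tau$ is multiplicative, and the image of $\delta$ in $J$ is $\Gamma$-invariant.
\end{prop}

\begin{proof}
Put $E:=(\tau-1)J$. The loop around a special divisor acts non-trivially on $E$. So such a divisor lies on a second member of $\mathcal A$, and it is linear. There are at most two of them and $n\geq3$, so they intersect. Let $o$ be a general point of their intersection in $\Delta_0$.

The loop $\gamma_o$ acts on $E$ by $\zeta\prod_C\mu_C$, which is $1$ by~\eqref{eq:product}. So $E\subset J(o)$. By lemma~\ref{lem:unipotent}, $\zeta$ and all $\mu_C$ are equal to $1$. Thus $\tau$ is multiplicative, and there are no special divisors.

Now let $o$ be a general point of the intersection of $\Delta_0$ with any other member of $\mathcal A$. Again $\delta\in J(o)$, and $\Gamma_o$ is unipotent on $J(o)$. So the additive meridians of $\Gamma_o$ fix $\delta$. The multiplicative ones fix it as well, since two symplectic transvections along non-orthogonal vectors do not generate a unipotent group. Hence $\delta$ is a flat section of $J$ on a neighbourhood of a general line of $\Delta_0$, with $\mathcal A$ removed. This neighbourhood contains a general line of $\PP^n$.
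\end{proof}

\begin{cor}\label{cor:nonlinear}
The discriminant has a component of degree at least two.
\end{cor}

\begin{proof}
Otherwise take $J=V$. By propositions~\ref{prop:hyperplane} and~\ref{prop:invariant}, all components are additive. Let $o$ be any point. As above, $\Gamma_o$ is unipotent on $V_1$, so it acts trivially there. The complementary summand has no coinvariants. So it is spanned by the planes $(\tau-1)V$ of the meridians of $\Gamma_o$, and the central element $\gamma_o$ acts on each of them with finite order.

The $\gamma_o$ are the boundary monodromies of the model obtained by blowing up the strata of the arrangement. So the period map extends to a finite cover of this model. By (A), and after an isogeny, we obtain a compact $n$-dimensional subvariety of the moduli space $\mathcal A_n$. By~\cite[Theorems A and B]{GMST}, a compact subvariety has dimension at most $n-1$ if $n<16$ or if it is Hodge generic. Ours is Hodge generic for $n\geq6$ by~\cite[Proposition~2.4]{FWZ}. This is a contradiction.
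\end{proof}

\subsection{Tangent lines}

\begin{prop}\label{prop:tangent}
The pair $(M,G)$ satisfies the assumptions of section~\ref{s:roots}. Every non-linear component of $\Delta$ has level $\nu$.
\end{prop}

\begin{proof}
Let $\ell$ be close to a general tangent line of such a component. Then two nearby points of $\ell\cap\Delta$ have the same monodromy $\tau$, and $G$ contains the half twist $g$ exchanging them. It acts on the values of a cocycle on the two meridians by
\[
(x_1,x_2)\mapsto((1-\tau)x_1+\tau x_2,\;x_1).
\]

If $\tau$ is multiplicative, then $x_i=a_i\frac ke\delta$ with $a_i\in\Z$. So $gx=x-(a_1-a_2)\alpha$, where $\alpha$ has $(a_1,a_2)=(1,-1)$ and is supported near the two points. Its square is $\pm2k/e$. Hence $g$ is a reflection with moved lattice $\Z_p\alpha$.

If $\tau$ is additive, then $g$ is a rotation whose eigenvalues are the negatives of those of $\tau$ on $\Lambda_\tau$. Its moved lattice is given by lemma~\ref{lem:summand}, applied to $E=(\tau-1)\Lambda_p^*$ on a pair of pants.

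In both cases the moved lattice is $p^{\nu(\tau)}$-modular. Now use corollary~\ref{cor:nonlinear} and lemma~\ref{lem:roots}.
\end{proof}

\subsection{Lines through singular points}

Let $\ell_1\subset\Pi$ be any line. Choose general affine coordinates $(t,z)$ with $\ell_1=\{z=0\}$. Let $b_1,b_2,\dots$ be the singular points of $(\Delta\cap\Pi)\cup\ell_1$ on $\ell_1$.

Consider the lines $z=\varepsilon(t-a)$, where $\varepsilon$ is small and fixed and $a$ stays away from the $b_i$. Such a line meets $\Delta$ in one cluster of points near each $b_i$. If $\ell_1\subset\Delta$, it also meets $\Delta$ in the point $t=a$. Choose disjoint arcs from $a$ to the $b_i$. Let $g_i\in G$ be the monodromy obtained by moving $a$ along the $i$-th arc and around $b_i$.

The element $g_i$ is induced by a homeomorphism supported in a disc $D_i$. For $i\neq i'$, the intersection $D_i\cap D_{i'}$ is empty, or it is a disc in which $a$ is the only point of $\Delta$. The map $g_i-1$ factors through the restriction to $D_i$, and its image consists of classes supported in $D_i$. The restrictions to $D_i$ of the classes supported in $D_{i'}$ span a space of dimension at most $\dim V/V^\tau\leq2$, where $\tau$ is the meridian at $a$. Therefore
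\begin{equation}\label{eq:local}
\rk\,(g_i-1)(g_{i'}-1)\leq2,\qquad\rk\,([g_i,g_{i'}]-1)\leq4.
\end{equation}

\begin{prop}\label{prop:additive}
An additive hyperplane $\Delta_0$ with $s(\Delta_0)\geq3$ has level $\nu$.
\end{prop}

\begin{proof}
Take $\ell_1=\Delta_0\cap\Pi$. Let $b_1,b_2,b_3$ lie on special divisors, with units $\mu_1,\mu_2,\mu_3$. In a punctured tubular neighbourhood of $\ell_1$ away from the $b_i$, the meridian $\tau$ is central. So $E:=(\tau-1)\Lambda_p^*$ is a $p^{\nu(\tau)}$-modular orthogonal summand of $\Lambda_p^*$ there. Let $E'\subset V_\C$ be an eigenline of $\tau$ in $(\tau-1)V_\C$. It is a unitary local system with no homology on this neighbourhood.

For $I\subset\{1,2,3\}$, let $D_I$ be a disc around the arcs with $i\in I$, with holes at $a$ and at the clusters. The space $\HH_1(D_I,E')$ has a basis $(t_i)_{i\in I}$ given by the arcs. Its Hermitian intersection form satisfies $(t_i,t_{i'})\neq0$ for $i\neq i'$. It is non-degenerate if and only if $\zeta\prod_{i\in I}\mu_i\neq1$. For these facts see~\cite{DM}.

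The $t_i$ are homologous to zero in $U$. So they lie in $R_\C$, and the form is semi-definite. If it is degenerate for $I$, it is therefore degenerate for $I\cup\{i\}$ too, which is impossible for $i\notin I$ because $\mu_i\neq1$. Hence $\zeta\mu_1$, $\zeta\mu_2$ and $\zeta\mu_1\mu_2$ are different from $1$.

On $\HH_1(D_{\{1,2\}},E')$, the elements $g_1$ and $g_2$ are complex reflections along $t_1$ and $t_2$, with eigenvalues $\zeta\mu_1$ and $\zeta\mu_2$. They do not commute. Their commutator is unitary with determinant one, so it has no fixed vector in this space. By~\eqref{eq:local} and lemma~\ref{lem:summand}, its moved lattice is $\HH^1(D_{\{1,2\}},E)$, which is $p^{\nu(\tau)}$-modular. Lemma~\ref{lem:roots} concludes the proof.
\end{proof}

\begin{prop}\label{prop:permutation}
If the components of $\Phi$ have rank at least $4$, then $G$ permutes them through a group $A$ of order prime to $p$.
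\end{prop}

\begin{proof}
An element $g\in G$ with non-trivial image in $A$ has $\rk(g-1)\geq4$. If this image is an even permutation, then $\rk(g-1)\geq8$. So the half twists of proposition~\ref{prop:tangent} are trivial in $A$. The normal Galois cover $Y\to\Pi^\vee$ with group $A$ is thus branched only along the lines dual to the singular points of $\Delta\cap\Pi$. Its local group at a point $\ell_1$ is generated by the $g_i$, and it is abelian by~\eqref{eq:local}.

The preimage of a branch line is connected, being ample. Two of its components which meet have the same inertia generator, because the local groups are abelian. Hence all inertia generators are central, and $A$ is abelian. Being transitive, $A$ acts freely on the set of components.

Suppose $p$ divides $|A|$. The product of the inertia generators is $1$, so two of them have order divisible by $p$. Represent them by elements $g_1,g_2$ at the intersection point of the two branch lines. Then $\rk(g_i-1)\geq\frac45\dim R$. So $\rk\,(g_1-1)(g_2-1)\geq\frac35\dim R\geq12$, which contradicts~\eqref{eq:local}.
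\end{proof}

\section{The Fujiki constant and the quadratic form}

\begin{thm}\label{thm:main}
Let $X$ be an irreducible symplectic K\"ahler manifold of dimension $2n\geq6$ with $b_2\geq7$, and let $p\geq5$ be a prime.
\begin{enumerate}
\item We have $0\leq v(c_X)\leq v(n+1)$ and $v(u)\geq0$.
\item The $p$-part of the discriminant group of $(\HH^2(X,\Z),q)$ is cyclic.
\item If a Lagrangian fibration of $X$ has primitive polarization of type $(d_1,\dots,d_n)$, then $v(d_1\cdots d_n)=v(c_X)$. Its monodromy acts trivially on the $p$-part of the kernel of the polarization.
\end{enumerate}
\end{thm}

Before proving the theorem, we collect the results of the previous section in two lemmata.

\begin{lem}\label{lem:level}
Every meridian has level $\nu$ and satisfies $p\nmid k$. Moreover $\omega(\Lambda_p,\Lambda_p)=p^{-\nu}\Z_p$.
\end{lem}

\begin{proof}
Let $l\neq-\nu$. By lemma~\ref{lem:jordan} and proposition~\ref{prop:tangent}, only hyperplanes of level $-l$ can act non-trivially on $J_l$. They have $s\leq2$ by propositions~\ref{prop:hyperplane} and~\ref{prop:additive}. So proposition~\ref{prop:invariant} gives:
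\begin{itemize}
\item[$(*)$] A meridian which acts non-trivially on some $J_l$ with $l\neq-\nu$ is multiplicative, and its vanishing cycle is invariant in $J_l$.
\end{itemize}

Let $\nu_0$ be the smallest level, and let $\tau$ be a meridian of level $\nu_0$. If $\tau$ is additive, then $(*)$ gives $\nu_0=\nu$. Suppose $\tau$ is multiplicative. For every meridian $\tau'$ we have
\[
(\tau'-1)\delta\in p^{\,v(e)+\nu(\tau')}\Lambda_p,\qquad
v(e)+\nu(\tau')=v(k)+\nu(\tau')-\nu_0.
\]
By proposition~\ref{prop:fujiki}, some $\tau'$ moves $\delta$ modulo $p$. It follows that $v(k)=0$, that $\nu(\tau')=\nu_0$, and that $v(\omega(x,\delta))=-\nu_0$ for some $x\in\Lambda_{\tau'}$. The first conclusion holds for every meridian of level $\nu_0$, so it holds for $\tau'$ as well. Thus $\tau$ acts non-trivially on $J_{-\nu_0}$, and $\tau'$ moves $\delta$ there. By $(*)$, again $\nu_0=\nu$.

So the non-linear components have the smallest level, and they satisfy $p\nmid k$. For hyperplanes this holds by proposition~\ref{prop:hyperplane}.

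Now define $l$ by $\omega(\Lambda_p,\Lambda_p)=p^l\Z_p$. All levels are at most $-l$, and $J_l=\Lambda_p/\Lambda^{(l+1)}$ is non-zero. By lemma~\ref{lem:generate}, it is spanned by the $\Lambda_\tau$ of the meridians which act non-trivially on it. If $l\neq-\nu$, these are lines and are pairwise orthogonal by $(*)$. This is impossible, as $J_l$ is symplectic. So $l=-\nu$, and all levels are equal to $\nu$.
\end{proof}

Put $\Lambda':=p^{-\nu}\Lambda_p^*$ and $K:=\Lambda'/\Lambda_p$. This is the $p$-part of the kernel of the primitive polarization. Write $|K|=p^{2f}$, so that
\begin{equation}\label{eq:pfaffian}
v(c_X)=f-n\nu.
\end{equation}

\begin{lem}\label{lem:modular}
The group $\Gamma$ acts trivially on $K$. The form $q$ is divisible by $p^\nu$ on $L^\perp$, and $(L^\perp/L)_p$ has a $p^\nu$-modular summand of rank at least $b_2-3$.
\end{lem}

\begin{proof}
By lemma~\ref{lem:level}, $(\tau-1)\Lambda'=(\tau-1)\Lambda_p=\Lambda_{\tau,p}$ for all meridians. So $K$ is constant, and
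\[
0\to j_*\Lambda_p\to j_*\Lambda'\to K\to0
\]
is exact on $\ell$. As $\HH^1(\ell,K)=0$, the map $\HH^1(\ell,j_*\Lambda_p)\to\HH^1(\ell,j_*\Lambda')$ is onto. Modulo torsion, its target is $p^{-\nu}M_p$. Its source is the dual of $M_p$ by Poincar\'e duality, since the local coinvariants are torsion-free. So $M_p$ is $p^\nu$-modular. Now combine proposition~\ref{prop:permutation} with lemmata~\ref{lem:cyclic} and~\ref{lem:lift}.
\end{proof}

\begin{proof}[Proof of the theorem]
Write $q(L,\HH^2(X,\Z))=m\Z$. Choose the primitive isotropic class $L$ so that $v(m)$ is minimal. Since $m\omega$ is integral, $v(m)\geq\nu$. On the other hand, the summand of lemma~\ref{lem:modular} has rank at least $4$. So it contains an isotropic vector $w$ with $p^\nu\in q(w,\HH^2(X,\Z_p))$. Weak approximation on the quadric $q=0$ gives a primitive isotropic integral class with the same property. Hence $v(m)=\nu$.

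Let $H$ be any integral class with $v(q(H,L))=\nu$. The group $K$ acts on $X$ and fixes $H$. So a central extension of $K$ by $\mathrm U(1)$ acts on the smooth line bundle with class $H$. Restricting to $F$, we see that its commutator is the Weil pairing, which is non-degenerate on $K$. The index of the twisted Dolbeault operator is a virtual representation of weight one of this Heisenberg group. Therefore
\begin{equation}\label{eq:heisenberg}
P(q(H)/2)\in p^f\Z.
\end{equation}

Take $H$ with $q(H,L)=m$ and put $y_0:=q(H)/2$. We apply~\eqref{eq:heisenberg} to $aH+tL$, where $a\in\{1,2\}$ and $t\in\Z$. So the polynomial $P(a^2y_0+amt)$ has coefficients in $p^f\Z$ with respect to the basis $\binom ti$. Its two highest coefficients are
\[
c_X(am)^n\qquad\text{and}\qquad
c_X(am)^n\left(\frac{a^2y_0+u}{am}+\frac{n-1}2\right).
\]
The first one has valuation $f$ by~\eqref{eq:pfaffian}. Hence $v(a^2y_0+u)\geq\nu$ for $a=1,2$. This means $v(y_0)\geq\nu$ and $v(u)\geq\nu$.

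The inequality $v(q(H))\geq\nu$ holds for every choice of $H$. Together with lemma~\ref{lem:modular}, it shows that $q$ is divisible by $p^\nu$. As $q$ is primitive, $\nu=0$. So $v(c_X)=f$. The numbers $y_0+mt$ are dense in $\Z_p$, so $p^f$ divides $P(0)=n+1$. This proves (1).

The lattice $\HH^2(X,\Z_p)$ is the orthogonal sum of the hyperbolic plane spanned by $L$ and $H$ and a copy of $(L^\perp/L)_p$. So (2) follows from lemma~\ref{lem:modular}.

Finally, consider an arbitrary Lagrangian fibration. After a deformation we may assume that it is projective and very general. By (2), the form $q$ is not divisible by $p$ on $L^\perp$. So $\nu=0$ for this fibration too, and (3) follows from lemma~\ref{lem:modular} and~\eqref{eq:pfaffian}.
\end{proof}

\begin{rmk}
A generalized Kummer variety has $c_X=n+1$ and discriminant group $\Z/(2n+2)$, while a Hilbert scheme of a K3 surface has $c_X=1$. Statement (2) fails at the prime $2$ for O'Grady's sixfold. Our proof says nothing about the primes $2$ and $3$.
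\end{rmk}

\section{Characteristic numbers of sixfolds}

Let $n=3$. For a class $H$, let $\lambda(H)=q(H)/u$ be its characteristic value in the sense of~\cite{BN}. Put
\[
d:=48\int_X\sqrt{\td(X)}=c_Xu^3,\qquad\chi^i:=\chi(X,\Omega_X^i).
\]
The formula of~\cite{BN} is odd in $\lambda+2$, and $\chi(\OO_X)=4$. With $z=\lambda(H)/2$ it therefore reads
\begin{equation}\label{eq:six}
\chi(H)=\tfrac16\,(z+1)\bigl(d\,z(z+2)+24\bigr).
\end{equation}
We need three further facts, which can be found in~\cite[section~2]{FWWZ}.
\begin{itemize}
\item The number $120d=3948+19\chi^1+\chi^2$ is an integer.
\item The number $\int_X\ch_4(X)\,\sigma\bar\sigma$ is a positive multiple of $d-24$.
\item The inequality of Beckmann and Song~\cite{BS} says $d\leq24\,\frac{b_2+4}{b_2+1}$.
\end{itemize}

\subsection{An inequality for Rozansky-Witten classes}

The following positivity is predicted by the conjectures on Chern characters in~\cite{BS,Sa}. Its proof refines the argument of Hitchin and Sawon~\cite{HS} and does not use $b_2\geq7$.

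\begin{lem}\label{lem:rw}
We have $d>24$.
\end{lem}

\begin{proof}
Fix a hyperk\"ahler metric. Let $W$ be the bundle associated with a real representation of $\mathrm{Sp}(3)$. Then $\HH^2(X,W)$ has a real structure and a quadratic form
\[
N(\eta):=\int_X(\eta,\eta)\,\sigma^3\bar\sigma.
\]
If $W$ has no trivial summand, then $\HH^6(X,W)=0$. So harmonic representatives are primitive with respect to $\bar\sigma$, and $N\leq0$ on real classes (see~\cite{Ve}).

Let $\alpha\in\HH^1(X,\Sym^3T_X)$ be the Atiyah class, normalized so that it is real. Put
\[
\beta_{abcd}:=\alpha_{abe}\,\alpha_{cdf}\,\sigma^{ef}\in\HH^2(X,\Sym^2\Sym^2T_X).
\]
Let $C:=\rho(\beta)$, where $\rho$ is the contraction to $\bigwedge^2T_X$ given by $\rho(\beta)_{ad}=\beta_{abcd}\,\sigma^{bc}$. Write $C=C_0+C_1$ with $C_0$ trace-free and $C_1$ a multiple of $\sigma$. The class $C_1$ is the Rozansky-Witten class of the theta graph, so $N(C_1)>0$ by~\cite{HS}.

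The adjoint of $\rho$ is
\[
\rho^*(C)_{abcd}=\tfrac14\left(C_{ad}\sigma_{bc}+C_{bd}\sigma_{ac}+C_{ac}\sigma_{bd}+C_{bc}\sigma_{ad}\right).
\]
So $\rho\rho^*$ equals $2$ on trace-free tensors and $\frac72$ on $\sigma$. The kernel of $\rho$ has no trivial summand. Hence
\[
N(\beta)\leq\tfrac12N(C_0)+\tfrac27N(C_1)<\tfrac12N(C).
\]
Up to sign, both $N(\beta)$ and $N(C)$ are the invariant of the graph $\Theta_2$, the necklace with two double edges. Thus $N(\beta)<0$.

The connected trivalent graphs with four vertices span a line in graph homology, and $\ch_4$ is a multiple of the class of the wheel with four legs. So $\int_X\ch_4(X)\,\sigma\bar\sigma$ is a universal multiple of $N(\beta)$ (see~\cite{BN,HS}). Hence $d-24$ has the same sign for all irreducible sixfolds. The Hilbert scheme has $d=27$.
\end{proof}

\subsection{The Riemann-Roch formulae}

\begin{thm}\label{thm:six}
Let $X$ be an irreducible symplectic K\"ahler sixfold with $b_2\geq7$. Then one of the following formulae holds for all line bundles $H$ on $X$ and on its deformations, where $\lambda=\lambda(H)$:
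\begin{align*}
&\text{\upshape(a)}&\chi(H)&=\binom{\frac32\lambda+4}3,\\
&\text{\upshape(b)}&\chi(H)&=4\binom{\lambda+3}3,\\
&\text{\upshape(c)}&\chi(H)&=\frac{(\lambda+2)(81\lambda^2+162\lambda+256)}{128}.
\end{align*}
In case {\upshape(b)} we have $b_2\leq8$. In case {\upshape(c)} we have $b_2\leq10$, and $\chi^1$ is odd. In particular, {\upshape(a)} holds if $b_2\geq11$.
\end{thm}

\begin{proof}
Let $p\geq5$. By theorem~\ref{thm:main}, $v(c_X)=0$ and $v(u)\geq0$. We have seen in its proof that the values of $q/2$ are dense in $\Z_p$, so $P(1)\in\Z_p$. By~\eqref{eq:six},
\[
6P(1)=(1+u)\left(c_X(1+2u)+\frac{24}u\right).
\]
This forces $v(u)=0$, hence $v(d)=0$.

As $120d$ is an integer, $24d=2^a3^b$ with $a,b\geq0$. Lemma~\ref{lem:rw} and the inequality of Beckmann and Song give $576<24d\leq792$. So $24d$ is $648$, $768$ or $729$, and $d$ is $27$, $32$ or $243/8$. These values turn~\eqref{eq:six} into (a), (b) and (c).

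The same inequality gives the bounds for $b_2$. Finally, $\chi^2$ is even because the odd Betti numbers are divisible by $4$. So $120d=3645$ implies that $\chi^1$ is odd.
\end{proof}

Formula (a) is that of the Hilbert scheme (\cite{EGL}). Formula (b) is that of the generalized Kummer sixfold (\cite{BN}) and of O'Grady's sixfold (\cite{RO}). We expect that (c) does not occur, but we have not proved this. It would follow from theorem~\ref{thm:main}\,(1) for the prime $3$. Earlier, Debarre, Huybrechts, Macr\`i and Voisin~\cite{DHMV} and Debarre and Jiang~\cite{DJ} studied the polynomial under the assumption that the polarization degree is small.

The Chern numbers of a sixfold are linear in $\chi^1$ and $\chi^2$ (see~\cite{FWWZ}). By the theorem, in each case only $\chi^1$ remains free:

\bigskip
\begin{center}
\begin{tabular}{c|r|r|r}
&(a)&(b)&(c)\\
\hline
$\sqrt{\td}$&$9/16$&$2/3$&$81/128$\\
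$c_2^3$&$34752-32\chi^1$&$29952-32\chi^1$&$31512-32\chi^1$\\
$c_2c_4$&$11136-56\chi^1$&$6336-56\chi^1$&$7896-56\chi^1$\\
$c_6$&$-2688-92\chi^1$&$-288-92\chi^1$&$-1068-92\chi^1$
\end{tabular}
\end{center}
\bigskip

The known sixfolds have $\chi^1=-64$ in case (a), and $\chi^1=-8$ or $-24$ in case (b).

\end{document}
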